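\documentclass{article}
\usepackage{a4,amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{defn}{Definition}

\newcommand{\nxt}{\bigcirc}
\newcommand{\some}{\Diamond}
\newcommand{\imp}{\Rightarrow}
\newcommand{\start}{\mathbf{start}}
\newcommand{\true}{\mathbf{true}}
\newcommand{\false}{\mathbf{false}}
\newcommand{\Aug}{\mathit{Aug}}
\newcommand{\st}[1]{\mathsf{#1}}

\title{Optimal Bounds for Clausal Temporal Resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fisher, Dixon and Peim proved that clausal temporal resolution refutes every
unsatisfiable set of clauses of propositional linear temporal logic. In this
article we strengthen their theorem with bounds whose exponential rates are
optimal. An unsatisfiable set over $n$ symbols, with $r$ eventuality literals,
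has a refutation with $O(4^n)$ clauses and at most $r2^{n-1}$ applications of
temporal resolution. If the side conditions of that rule must also be proved by
resolution, then $O(4^{n_0}5^{n_1}6^{n_2})$ clauses suffice, where $n_i$
symbols occur as eventualities in exactly $i$ polarities. We then give
unconditional lower bounds. They match the first bound up to a constant, the
second exactly when $r=1$, and the third up to a polynomial factor. The bases
$4$, $5$ and $6$ remain optimal for sets of linearly many clauses of bounded
width.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Propositional linear temporal logic (PLTL) is a standard language for
describing reactive systems. Its satisfiability problem is
PSPACE-complete~\cite{SC85}, and decision procedures for it have been built on
tableaux, on automata and on resolution. In the clausal method of Fisher, Dixon
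and Peim~\cite{Fis91,FDP01}, a formula is first brought into Separated Normal
Form (SNF). Step resolution then deals with conflicts at a single moment.
Temporal resolution deals with the conflict between an eventuality $\some l$
and a \emph{loop}, a collection of clauses that keeps $l$ false for ever. The
main theorem of~\cite{FDP01} states that these rules refute every unsatisfiable
set of clauses.

That theorem leaves open how large the refutation has to be. The analysis
accompanying it bounds the cost of the method by $2^{2^{2n+1}+4n}$ for $n$
symbols, auxiliary ones included. Singly exponential bounds, $2^{O(n)}$, were
later obtained for variants of the calculus~\cite{DFK07,Sch16}. To our
knowledge, the base of the exponent has not been determined, for the original
calculus or for these variants.

Here we determine it for the original calculus, under three measures. The first
is the number of applications of temporal resolution. The second is the
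\emph{length} of a refutation, that is, the number of clauses derived. Length
ignores the work of checking that a loop really is a loop. Theorem provers do
this work by step resolution, and our third measure, the \emph{certified size},
includes it.

Let $S$ be a set of clauses over $n$ symbols, with $r$ eventuality literals.
Let $n_i$ be the number of symbols that occur as eventualities in exactly $i$
polarities, and put
$$
N(S)=4^{n_0}\,5^{n_1}\,6^{n_2}.
$$
Our results are as follows.
\begin{center}
\begin{tabular}{lll}
\hline
Measure & Always sufficient & Sometimes necessary\\
\hline
Temporal resolutions & $r\,2^{n-1}$ & $2^{n-1}$, with $r=1$\\
Length & $O(4^n)$ & $\Omega(4^n)$\\
Certified size & $O(N(S))$ & $N(S)/n^{O(1)}$\\
\hline
\end{tabular}
\end{center}
A single construction attains all three upper bounds
(Theorem~\ref{thm.complete}). The bounds do not depend on the number of input
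clauses, and the auxiliary symbols that the calculus introduces are not counted
in $n$. The lower bounds (Theorems~\ref{thm.loops} and~\ref{thm.size}) assume
no complexity hypothesis and hold for every search strategy. The one for
certified size holds for all proportions of $n_0$, $n_1$ and $n_2$. It also
holds, in the form $N(S)^{1-\varepsilon}$, for sets of $O(n)$ clauses of
bounded width.

The three bases have a simple origin. Across one step of time a symbol has four
possible pairs of values. Each eventuality on that symbol adds one more case, in
which its literal is false at both moments and is still awaited. We show that a
refutation never needs to distinguish more than these cases, and that it can be
forced to distinguish almost all combinations of them.

The paper is organised as follows. We recall the logic in \S\ref{sec.logic},
define the rules and measures in \S\ref{sec.rules}, and illustrate them in
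\S\ref{sec.example}. Completeness with the upper bounds is proved in
\S\ref{sec.correct}, and the lower bounds in \S\ref{sec.complex}. Earlier work
is discussed in \S\ref{sec.related}, and \S\ref{sec.summary} records what
remains open.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Propositional Temporal Logic in Normal Form}
\label{sec.logic}

\subsection{Syntax and Semantics}

We treat conjunctions and disjunctions of literals as sets, the empty ones
being $\true$ and $\false$ respectively. If $A$ is a conjunction, then $\neg A$
is the disjunction of the complements of its literals. A valuation is
identified with the set of literals that it makes true, and with their
conjunction.

Let $A$ and $C$ be conjunctions of literals, $D$ a disjunction of literals and
$l$ a literal. There are three kinds of SNF clause, interpreted over an
infinite sequence $V_0,V_1,\ldots$ of valuations.
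\begin{itemize}
\item An \emph{initial} clause $\start\imp D$ holds if $V_0\models D$.
\item A \emph{step} clause $A\imp\nxt D$ holds if, for all $i$, $V_i\models A$
implies $V_{i+1}\models D$.
\item A \emph{sometime} clause $C\imp\some l$ holds if, for all $i$,
$V_i\models C$ implies $l\in V_j$ for some $j\ge i$.
\end{itemize}
A set of clauses is \emph{satisfiable} if they all hold in some sequence. Every
PLTL formula can be translated into an equisatisfiable set of such
clauses~\cite[\S3]{FDP01}, so we work with clauses throughout.

A \emph{transition} is an ordered pair $(u,u')$ of valuations. It
\emph{falsifies} $A\imp\nxt D$ if $u\models A$ and $u'\not\models D$.

\subsection{Eventualities}

\begin{defn}[Profile]
Let $S$ be a finite set of clauses over $n\ge1$ symbols. Let $L$ be the set of
literals that occur under $\some$ in $S$, and let $r=|L|$. The \emph{profile}
of $S$ is $(n_0,n_1,n_2)$, where $n_i$ is the number of symbols $p$ with
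$|L\cap\{p,\neg p\}|=i$. We write $N(S)=4^{n_0}5^{n_1}6^{n_2}$.
\end{defn}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Resolution Rules}
\label{sec.rules}

The rules in \S\S\ref{sub.step}--\ref{sub.temporal} are those
of~\cite[\S4]{FDP01}. Contraction is implicit in our use of sets. The other
simplification and subsumption rules serve only to discard clauses, so they
cannot shorten a refutation and we omit them.

\subsection{Step Resolution}
\label{sub.step}

\emph{Initial resolution} and \emph{step resolution} on a symbol $p$ are the
rules
$$
\frac{\start\imp D\lor p\qquad \start\imp D'\lor\neg p}{\start\imp D\lor D'}
\qquad
\frac{A\imp\nxt(D\lor p)\qquad A'\imp\nxt(D'\lor\neg p)}
     {A\land A'\imp\nxt(D\lor D')}.
$$
\emph{Rewriting} derives $\start\imp\neg A$ and $\true\imp\nxt\neg A$ from
$A\imp\nxt\false$.

\subsection{Augmentation}

For each $l\in L$ we take a new \emph{waiting symbol} $w_l$. The set $\Aug(S)$
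consists of $S$ together with the following clauses, for each sometime clause
$C\imp\some l$ of $S$.
\begin{align}
w_l&\imp\nxt(l\lor w_l)\tag{A1}\\
\start&\imp\neg C\lor l\lor w_l\tag{A2}\\
\true&\imp\nxt(\neg C\lor l\lor w_l)\tag{A3}
\end{align}
For $F\subseteq L$, we write $w_F$ for the conjunction of the $w_l$ with
$l\in F$.

\subsection{Temporal Resolution}
\label{sub.temporal}

Step clauses are \emph{merged} by conjoining their left-hand sides and
conjoining their right-hand sides. A \emph{loop in $\neg l$} is a finite family
of merged clauses $A_i\imp\nxt B_i$ for which all the formulae
$$
B_i\imp\neg l\qquad\mbox{and}\qquad B_i\imp\bigvee_j A_j
$$
are tautologies. One \emph{application of temporal resolution} takes such a
loop, with $l\in L$, and makes the following \emph{loop resolvents} available,
for every $i$ and every sometime clause $C\imp\some l$.
\begin{align}
\start&\imp\neg C\lor l\lor\neg A_i\tag{L1}\\
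\true&\imp\nxt(\neg C\lor l\lor\neg A_i)\tag{L2}\\
w_l&\imp\nxt(l\lor\neg A_i)\tag{L3}
\end{align}

A \emph{refutation} of $\Aug(S)$ is a list of clauses, called \emph{lines},
that contains $\start\imp\false$ and in which each line belongs to $\Aug(S)$ or
follows from earlier lines by these rules. It need not list every resolvent of
a loop, and merged clauses are not listed. Its \emph{length} is the number of
lines that are not input clauses.

\subsection{Certificates}

The side conditions on a loop are instances of the tautology problem, so a
short refutation may still be hard to check. The next definition asks for them
to be proved. It describes the last, successful, round of a breadth-first loop
search carried out by step resolution~\cite{Dix98,Dix00,HK03}.

\begin{defn}[Certified Refutation]
A \emph{certificate} for $l\in L$ consists of
\begin{enumerate}
\item \emph{hypotheses} $\true\imp\nxt(l\lor\neg H_j)$, where the $H_j$ are
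conjunctions of literals;
\item a sequence of step resolution inferences from the hypotheses and the step
clauses already available; and
\item \emph{conclusions} $A_i\imp\nxt\false$, chosen among the clauses so
inferred or already available, such that every $H_j$ contains some $A_i$.
\end{enumerate}
The lines introduced in (1) and (2) are \emph{provisional} and cannot be used
outside the certificate. All other lines are \emph{ordinary}. In a
\emph{certified refutation}, each application of temporal resolution consists
of a certificate followed by loop resolvents for its $A_i$. The \emph{size} is
the number of lines, provisional or ordinary, that are not input clauses.
\end{defn}

A line obtained by initial or step resolution is called \emph{inner}.
Hypotheses, loop resolvents and the results of rewriting are called
\emph{sources}. So every line is an input clause, a source or an inner line.

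A transition that falsifies an inner step line also falsifies one of its
premises. By repeating this observation we can \emph{trace} a falsified line
back to a falsified input clause or source. In the same way, a valuation that
falsifies the right-hand side of an initial line can be used to trace that line
back.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Example}
\label{sec.example}

Clauses 1--5 below form a set with profile $(1,1,0)$. The augmentation clauses
are not needed in this case.
$$
\begin{array}{rrcll}
1.&\start&\imp&a\\
2.&\start&\imp&\neg p\\
3.&a&\imp&\nxt a\\
4.&a&\imp&\nxt\neg p\\
5.&a&\imp&\some p\\
6.&\true&\imp&\nxt(p\lor\neg a)\qquad&[\mbox{Hypothesis}]\\
7.&a&\imp&\nxt p&[3,6\mbox{ Step Resolution}]\\
8.&a&\imp&\nxt\false&[4,7\mbox{ Step Resolution}]\\
9.&\start&\imp&\neg a\lor p&[5,8\mbox{ Temporal Resolution}]\\
10.&\start&\imp&p&[1,9\mbox{ Initial Resolution}]\\
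11.&\start&\imp&\false&[2,10\mbox{ Initial Resolution}]
\end{array}
$$
Lines 6--8 are provisional. They certify the loop $a\imp\nxt(a\land\neg p)$,
which is the merge of 3 and 4. The certified refutation has size 6, and erasing
the certificate leaves a refutation of length 3.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Correctness}
\label{sec.correct}

We first show that certificates are sound. We then arrange the unsatisfiable
part of a behaviour graph into batches, and turn the batches into a refutation.

\subsection{Soundness}

If $\Aug(S)$ has a refutation, then $S$ is unsatisfiable~\cite[\S6]{FDP01}. By
the following lemma, the same is true of certified refutations.

\begin{lemma}
\label{lem.cert}
The conjunctions $A_i$ of a certificate for $l$ are the left-hand sides of a
loop in $\neg l$. This loop is merged from input clauses and earlier ordinary
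sources only.
\end{lemma}

\begin{proof}
Follow the conclusion $A_i\imp\nxt\false$ back through all inner lines,
provisional or ordinary. We arrive at hypotheses, input clauses and ordinary
sources. These cannot all be hypotheses, since the right-hand side of every
hypothesis contains $l$. Merge those that are not hypotheses. Step resolution
takes the union of left-hand sides, so the result has the form
$A_i\imp\nxt B_i$. On the right-hand sides, the inferences form a classical
refutation of $B_i\land\bigwedge_j(l\lor\neg H_j)$. Hence $B_i$ implies both
$\neg l$ and $\bigvee_jH_j$, and the latter implies $\bigvee_jA_j$.
\end{proof}

For the lower bounds we need a form of soundness that covers provisional lines
as well.

\begin{defn}[Robust Transition]
A \emph{fair run} is a sequence $u_0,u_1,\ldots$ of valuations of the symbols
of $\Aug(S)$ that satisfies the step clauses of $\Aug(S)$, and in which
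$w_l\in u_i$ implies $l\in u_j$ for some $j>i$. A transition $(u_0,u_1)$ is
\emph{robust} if it begins a fair run and, for every $l\in L$, it begins a fair
run in which $l$ is true at some time $j\ge1$.
\end{defn}

\begin{lemma}
\label{lem.robust}
No step line of a certified refutation is falsified by a robust transition.
\end{lemma}

\begin{proof}
We first show, by induction along the refutation, that the ordinary step lines
hold in every fair run. This is immediate for input clauses, step resolution and
rewriting. Consider a certificate for $l$. By Lemma~\ref{lem.cert} and the
induction hypothesis, every fair run has the following property:
\begin{equation}
\mbox{if $u_m$ satisfies some $A_i$, then $l$ is false at all times after $m$.}
\label{eq.loop}
\end{equation}
Let $m\ge1$ and suppose that $u_m\models\neg l\land A_i$. Then $l$ is false
from time $m$ onwards, so fairness makes $w_l$ false in both $u_{m-1}$ and
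$u_m$. The first fact gives (L3). The second, together with (A3), gives (L2).

Now take a robust transition and a certificate for $l$. Extend the transition
to a fair run in which $l$ is true at some time $j\ge1$. If the transition
falsified a hypothesis, then $u_1$ would satisfy $\neg l$ and some $H_j$, hence
some $A_i$. This contradicts~(\ref{eq.loop}). So the transition falsifies no
hypothesis and no ordinary step line, and therefore no provisional line.
\end{proof}

\subsection{Completeness}
\label{sub.complete}

In this subsection $V$ and $V'$ are valuations of the symbols
$p_1,\ldots,p_n$ of $S$, and $N=N(S)$. Let $G$ be the graph on these
valuations with an edge $V\to V'$ whenever $(V,V')$ falsifies no step clause of
$S$. Let $T(V)$ be the set of $l\in L\setminus V$ for which $S$ has a clause
$C\imp\some l$ with $V\models C$.

\begin{defn}[Pairs and Nodes]
A \emph{pair} is $(V,F)$ with $F\subseteq L\setminus V$. Its \emph{closure} is
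$(V,F\cup T(V))$. A \emph{node} is a pair that equals its closure. The
\emph{successors} of a node $(V,E)$ are the closures of the pairs
$(V',E\setminus V')$ with $V\to V'$. The node is \emph{good} if some infinite
path of $G$ starts at $V$, satisfies the sometime clauses, and makes each
literal of $E$ true at some time. Otherwise it is \emph{bad}.
\end{defn}

Every successor of a bad node $(V,E)$ is bad. Indeed, since $T(V)\subseteq E$,
a path showing the successor to be good could be prefixed with $V$. If $S$ is
unsatisfiable and $V$ satisfies its initial clauses, then $(V,T(V))$ is bad.
The number of pairs is
\begin{equation}
M=2^{n_0}3^{n_1}4^{n_2}\le\min\{4^n,\ (2/3)^nN\}.
\label{eq.pairs}
\end{equation}

\begin{lemma}[Scheduling]
\label{lem.schedule}
The bad nodes can be partitioned into a sequence of \emph{batches} of the
following two kinds.
\begin{itemize}
\item A \emph{terminal batch} is a single node $(V,\emptyset)$ whose successors
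all lie in earlier batches.
\item An \emph{$l$-batch} is a non-empty set of nodes $(V,E)$ with $l\in E$,
whose successors all lie in the same batch or in earlier ones.
\end{itemize}
Moreover, at most $r2^{n-1}$ batches are of the second kind.
\end{lemma}

\begin{proof}
We proceed in rounds. Call a bad node \emph{remaining} if it has not yet been
put in a batch, and let $X$ be the set of valuations of remaining nodes. If
$X\ne\emptyset$, choose a strongly connected component $K$ of the induced graph
$G[X]$ with no edge to $X\setminus K$. Let $Z$ be the set of literals of $L$
that are false throughout $K$.

Suppose first that some remaining node $(V,E)$ with $V\in K$ has
$E\cap Z\ne\emptyset$. For each $l\in Z$ in turn, form a batch from all
remaining nodes $(V,E)$ with $V\in K$ and $l\in E$, if there are any. A
successor of such a node is bad. If it is not in an earlier batch, its
valuation lies in $X$, and hence in $K$. Since $l$ is false there, $l$ belongs
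to the second component of the successor, which is therefore in the current
batch. So we have formed an $l$-batch.

Suppose instead that $E\cap Z=\emptyset$ for all remaining nodes over $K$. Then
$T(V)\cap Z=\emptyset$ for every $V\in K$. If $K$ contained an edge, we could
repeat for ever a closed walk through all of $K$. This makes every literal of
$L\setminus Z$ true infinitely often, so the remaining nodes over $K$ would be
good. Hence $K=\{V\}$, and there is no edge from $V$ into $X$. Now
$Z=L\setminus V$, so the only remaining node over $V$ is $(V,\emptyset)$. It
forms a terminal batch.

Charge each $l$-batch to $(V,l)$, where $V$ is the valuation of one of its
nodes. After that batch, no remaining node over $V$ contains $l$, so $(V,l)$ is
never charged again. There are $r2^{n-1}$ choices of $V$ and
$l\in L\setminus V$.
\end{proof}

Treating each node separately would cost about $2^n$ inferences per node, and
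so up to $8^n$ in all. We avoid this by sharing intermediate clauses between
nodes.

\begin{defn}[Triples]
A \emph{triple} of level $i$, where $0\le i\le n$, is $(V,U,F)$, where $U$ is a
valuation of $p_1,\ldots,p_i$ and $F\subseteq L\setminus(V\cup U)$. Its
\emph{clause} is
$$
V\land w_F\imp\nxt\neg U.
$$
If $i<n$, its two \emph{children} are $(V,U\cup\{x\},F\setminus\{x\})$ for
$x\in\{p_{i+1},\neg p_{i+1}\}$. Its \emph{targets} are the pairs
$(V',F\setminus V')$ with $V'\supseteq U$ and $V\to V'$. The \emph{root} of a
node $(V,E)$ is the triple $(V,\emptyset,E)$.
\end{defn}

The clause of a triple is the resolvent on $p_{i+1}$ of the clauses of its
children. The targets of a child are among those of its parent, and the
closures of the targets of a root are the successors of its node.

\begin{lemma}
\label{lem.triples}
There are exactly $N$ triples of level $n$, and at most $3N$ triples in all.
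Fewer than $2\cdot4^n$ of them have $F=\emptyset$.
\end{lemma}

\begin{proof}
Let $p_j$ have $s$ of its literals in $L$. In a triple of level $i$ there are
$4+s$ possibilities for $p_j$ if $j\le i$, and $2+s$ if $j>i$. As
$(2+s)/(4+s)\le2/3$, level $i$ has at most $(2/3)^{n-i}N$ triples. With
$F=\emptyset$ it has $2^{n+i}$. Now sum over $i$.
\end{proof}

A line \emph{subsumes} a clause of the same kind if each side of the line is a
subset of the corresponding side of the clause. We say that a clause has been
\emph{obtained} once we have designated a line that subsumes it. Later uses of
the clause refer to that line. If both premises of an initial or step
resolution have been obtained, then at most one new line is needed to obtain
the resolvent.

The \emph{exclusion clause} of a pair $(V,F)$ is $w_F\imp\nxt\neg V$.

\begin{lemma}
\label{lem.exclude}
Let $(V,F)$ be a pair with closure $(V,E)$.
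\begin{enumerate}
\item From $w_F\imp\nxt(\neg V\lor\neg w_E)$, the exclusion clause of $(V,F)$
can be obtained by at most $n$ step resolutions with input clauses.
\item From $\start\imp\neg V\lor\neg w_{T(V)}$, the clause $\start\imp\neg V$
can be obtained by at most $n$ initial resolutions with input clauses.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), remove the literals $\neg w_l$, $l\in E$, one at a time. There are at
most $n$ of them. If $l\in F$, resolve with (A1). Otherwise $l\in T(V)$, and we
resolve with (A3) for a clause $C\imp\some l$ with $V\models C$. The literals
introduced on the right lie in $\neg V$, and those introduced on the left lie
in $w_F$. For (2), use (A2) in the same way.
\end{proof}

\begin{theorem}[Completeness]
\label{thm.complete}
Let $S$ be an unsatisfiable set of clauses over $n$ symbols, with $r$
eventuality literals. Then $\Aug(S)$ has a certified refutation such that
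\begin{enumerate}
\item temporal resolution is applied at most $r2^{n-1}$ times;
\item the size is $O(N(S))$; and
\item erasing some lines leaves a refutation of length at most
$3\cdot4^n+O(n2^n)$.
\end{enumerate}
Given any total ordering that puts the waiting symbols above the others, we may
also require each initial or step resolution to be on the greatest symbol of
the right-hand sides of both premises.
\end{theorem}

\begin{proof}
Number the symbols so that $p_1<\cdots<p_n$. We treat the batches of
Lemma~\ref{lem.schedule} in order, maintaining the following invariant.
\begin{quote}
If the closure of a pair lies in a treated batch, its exclusion clause has been
obtained by an ordinary line. If $(V,T(V))$ lies in a treated batch, then
$\start\imp\neg V$ has been obtained.
\end{quote}

Call a triple \emph{ready} if the closures of all its targets lie in treated
batches. The children of a ready triple are ready. Consider a ready triple
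$(V,V',F)$ of level $n$. If $V\to V'$, its clause is subsumed by the exclusion
clause of its target $(V',F)$. If not, its clause is subsumed by a step clause
of $S$ that $(V,V')$ falsifies. So, working upwards from level $n$, we can
obtain the clause of any ready triple by ordinary lines. This takes at most one
line for the triple and one for each of its descendants. We keep these lines
and never derive them again.

\medskip\noindent\emph{A terminal batch $(V,\emptyset)$.}
The root is ready, so we obtain $V\imp\nxt\false$. Rewriting gives
$\start\imp\neg V$ and $\true\imp\nxt\neg V$. The only pair with closure
$(V,\emptyset)$ is that node itself, so the invariant is restored.

\medskip\noindent\emph{An $l$-batch.}
Call a triple \emph{relevant} if it is the root of a node in the batch, or a
descendant of such a root. First obtain the clauses of the relevant ready
triples by ordinary lines.

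Next open a certificate for $l$, with one conjunction $H=V\land w_E$ for each
node $(V,E)$ in the batch. Since $l$ is false in $V$, the hypothesis for this
node is $\true\imp\nxt(\neg V\lor\neg w_E)$. By Lemma~\ref{lem.exclude} we
obtain, provisionally, the exclusion clause of every pair whose closure is in
the batch. Every target of a relevant triple has its closure in this batch or
an earlier one, so its exclusion clause is now available. Working upwards from
level $n$ as before, we obtain the clauses of the other relevant triples, with
at most one provisional line for each. At the roots this gives, for every
$(V,E)$ in the batch, a line $A\imp\nxt\false$ with $A\subseteq V\cup w_E$.
These lines are the conclusions of the certificate.

Now apply temporal resolution. Let $(V,F)$ be a pair whose closure $(V,E)$ is
in the batch, and let $A$ be the conjunction just found for $(V,E)$. If
$l\in F$, list the resolvent (L3). Otherwise $l\in T(V)$, and we list (L2) for
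a sometime clause with $V\models C$. In both cases the resolvent subsumes
$w_F\imp\nxt(\neg V\lor\neg w_E)$, and Lemma~\ref{lem.exclude} gives the
exclusion clause by ordinary lines. For each node $(V,T(V))$ in the batch we
also list (L1), again with $V\models C$, and use Lemma~\ref{lem.exclude} to
obtain $\start\imp\neg V$. The invariant is restored.

\medskip\noindent\emph{The contradiction.}
After the last batch, $\start\imp\neg V$ is available for every $V$. Either $V$
violates an initial clause of $S$, which then subsumes it, or $(V,T(V))$ is
bad. Resolving on $p_n,\ldots,p_1$ in turn gives $\start\imp\false$ in fewer
than $2^n$ further lines.

\medskip\noindent\emph{The bounds.}
Part (1) follows from Lemma~\ref{lem.schedule}.

A triple that receives a provisional line is ready once the current batch has
been treated. Hence each triple accounts for at most one provisional line and
one ordinary line in the whole refutation. Each pair accounts for at most one
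hypothesis, one loop resolvent and $2n$ lines from Lemma~\ref{lem.exclude}. The
other lines number $O(n2^n)$. By Lemma~\ref{lem.triples} and~(\ref{eq.pairs}),
the size is at most
$$
6N+(2n+2)M+O(n2^n)=O(N).
$$

For (3), keep the input clauses, the ordinary sources and all initial lines.
Keep also the ordinary lines made for triples with $F=\emptyset$ and for
exclusion clauses of pairs with $F=\emptyset$. Erase everything else. The
descendants and targets of a triple with $F=\emptyset$ again have
$F=\emptyset$, and rewriting was applied only to clauses of such triples. So
every surviving resolution or rewriting step still has its premises. By
Lemma~\ref{lem.cert}, every loop can still be formed. The length is at most
$2\cdot4^n+M+O(n2^n)$, and $M\le4^n$.

Finally, in Lemma~\ref{lem.exclude} remove the waiting symbols in decreasing
order. The input clause used at each step has only one waiting symbol on its
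right-hand side. Every other resolution is on some $p_{i+1}$, between
right-hand sides that involve only $p_1,\ldots,p_{i+1}$. So the ordering
restriction is met.
\end{proof}

\subsection{Running Time}

\begin{theorem}
\label{thm.time}
Let $S$ have $m$ clauses. A deterministic random-access algorithm decides
whether $S$ is satisfiable and, if it is not, writes out the certified
refutation of Theorem~\ref{thm.complete}, in time $n^{O(1)}(N(S)+m4^n)$.
\end{theorem}

\begin{proof}
We compute $G$ and $T$ by enumeration in time $n^{O(1)}m4^n$. While doing so we
record a falsified clause for each non-edge and a sometime clause for each
member of $T(V)$.

To find the good nodes, form a graph on the triples. Each triple points to its
children, and a triple of level $n$ points to the root of the closure of its
target, if it has one. This graph has $O(N)$ edges. Infinite paths from the
root of $(V,E)$ correspond to infinite paths of $G$ from $V$, and the roots
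passed on the way record the literals still awaited. Such a path shows $(V,E)$
to be good exactly when no literal is awaited from some time onwards. So
$(V,E)$ is good if and only if its root can reach a strongly connected
component that contains an edge and, for each $l\in L$, a root whose third
component omits $l$. This can be decided for all nodes in time $n^{O(1)}N$. The
set $S$ is satisfiable if and only if $(V,T(V))$ is good for some $V$ that
satisfies the initial clauses.

For Lemma~\ref{lem.schedule}, keep the components of $G[X]$ in topological
order. A round changes only the component $K$, and its new components are found
in $O(|K|^2)$ steps. Over the rounds in which a given valuation takes part, $K$
shrinks and so $Z$ can only grow. After a round, no remaining node over $K$
contains a literal of $Z$. Hence every round that produces $l$-batches needs a
new literal in $Z$, and a valuation takes part in at most $r+1$ rounds. The
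schedule therefore costs $n^{O(1)}4^n$.

One pass upwards from level $n$ finds the batch, if any, after which each
triple becomes ready. The refutation can then be written out in time
$n^{O(1)}N$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Complexity}
\label{sec.complex}

We now show that none of the exponential rates in Theorem~\ref{thm.complete}
can be lowered. Orderings, selection functions and other strategies only
restrict the choice of inferences, so these bounds apply whichever of them is
used.

\subsection{Number of Temporal Resolutions}

\begin{theorem}
\label{thm.loops}
For every $n\ge1$ there is an unsatisfiable set $S$ of $O(n^2)$ clauses over
$n$ symbols, with one sometime clause, such that every refutation of $\Aug(S)$
applies temporal resolution at least $2^{n-1}$ times.
\end{theorem}

\begin{proof}
Take a symbol $q$, and a binary counter $x_1,\ldots,x_{n-1}$ with values
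$c<m=2^{n-1}$. Initially $c=0$ and $q$ is false. If $q$ is false at the next
moment, the counter keeps its value. If $q$ is true at the next moment, then
$c<m-1$ and the counter is incremented. Splitting on the position of the lowest
zero bit expresses this in $O(n^2)$ step clauses. Add $\true\imp\some q$. The
set is unsatisfiable, since $q$ can be true only finitely often.

Extend each valuation by giving $w_q$ the value of $\neg q$. Then (A1)--(A3)
hold. For $a<m$, let $G_a$ consist of the valuations with $c<m-a$ and the
permitted transitions between them. We claim that, as long as temporal
resolution has been applied only $a<m$ times, no step line is falsified by a
transition of $G_a$ and every initial line holds in the initial valuation.

Resolution preserves this property. So does rewriting, because every valuation
of $G_a$ has a successor in $G_a$. Suppose that a loop $A_i\imp\nxt B_i$ is
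used next, and that $a+1<m$. Since $B_i$ implies $\neg q$, a valuation of $G_a$
that satisfies $A_i$ has no successor in $G_a$ with $q$ true. Its counter value
is therefore $m-a-1$. So $\neg A_i$ holds throughout $G_{a+1}$, and the loop
resolvents hold there too. This proves the claim. In particular,
$\start\imp\false$ cannot be derived with fewer than $m$ applications.
\end{proof}

\subsection{Size and Length}

We construct sets whose refutations need a separate line for almost every
triple of level $n$. The clauses request some literals, make one large change
to the valuation, and then allow too few further changes to meet the requests.
Small departures from the prescribed parities lead to valuations from which
every request can be met. This prevents a single clause from covering many
cases.

\subsubsection{The Hard Clause Sets}

Fix $n_0,n_1,n_2$, and put $n=n_0+n_1+n_2\ge1$, $k=n_1+n_2$ and
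$N_0=4^{n_0}5^{n_1}6^{n_2}$. Take $n$ \emph{data symbols} and a set $L$ of
literals over them with profile $(n_0,n_1,n_2)$. Split the data symbols into
non-empty \emph{blocks} $1,\ldots,t$, each of at most $b$ symbols. Let $L_j$ be
the part of $L$ in block $j$, ordered arbitrarily, and let $h=\min(b,k)$. The
\emph{parity} of a block is the parity of the number of its true symbols.

We also fix an integer $\theta$ with $0\le\theta<t$ and, for each $j$, a set
$\Gamma(j)$ of blocks that contains $j$. These are to satisfy the condition
\begin{equation}
|I|>\theta\mbox{ and }|J|>\theta
\quad\mbox{imply}\quad
i\in\Gamma(j)\mbox{ for some }i\in I,\ j\in J
\label{eq.disperse}
\end{equation}
for all sets $I$ and $J$ of blocks. The parameters will be chosen in
Theorem~\ref{thm.size}.

As in Lemma~\ref{lem.triples}, there are $N_0$ triples $(V,V',F)$ in which $V$
and $V'$ are valuations of the data symbols and
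$F\subseteq L\setminus(V\cup V')$. For such a triple, let
$\Delta=L\cap(V'\setminus V)$ be the set of literals of $L$ that become true.
The \emph{type} of the triple lists, for each block $j$, its parities $\pi_j$
in $V$ and $\pi'_j$ in $V'$, and the numbers $d_j=|\Delta\cap L_j|$ and
$f_j=|F\cap L_j|$. The sets $\Delta$ and $F$ are disjoint and consist of
literals false in $V$, so $e_j=d_j+f_j$ is at most $h$.

Fix a most frequent type, and call the triples of this type \emph{critical}.
Their number is at least
\begin{equation}
N_0\big/\big(4(h+1)^2\big)^{t}.
\label{eq.critical}
\end{equation}

Each block $j$ is given a \emph{controller} with the states
$$
\begin{array}{ll}
\st{Wait}(a)\quad(0\le a\le h+1),\qquad&
\st{Req}(a,l)\quad(1\le a\le h,\ l\in L_j),\\[2pt]
\st{Down}(a)\quad(0\le a\le h),&
\st{Land},\ \st{Left},\ \st{Right},\ \st{Out}.
\end{array}
$$
The state is stored in $O(\log(h+2))$ new symbols. Initially the controller is
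in $\st{Wait}(0)$ and the block has parity $\pi_j$. The controller may make
only the following moves.
\begin{enumerate}
\item \emph{Requests.} It passes through one state for each index
$a=0,\ldots,h+1$. This state is $\st{Req}(a,l)$ for some $l$ if
$1\le a\le e_j$, and $\st{Wait}(a)$ otherwise. These moves leave the data of the
block unchanged. The state $\st{Req}(a,l)$ may be entered only if $l$ is false
and, when the previous state is $\st{Req}(a-1,l')$, only if $l'<l$.
\item \emph{Jump.} It moves from $\st{Wait}(h+1)$ to $\st{Land}$. If every
block $i\in\Gamma(j)$ has parity $\pi_i$ before this move, then block $j$ must
have parity $\pi'_j$ after it, and at most $d_j$ literals of $L_j$ may change
from false to true. Otherwise the new data of block $j$ are arbitrary.
\item \emph{Choice.} It moves from $\st{Land}$ to $\st{Down}(f_j)$, $\st{Left}$,
$\st{Right}$ or $\st{Out}$, leaving the data unchanged. It may enter $\st{Out}$
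only if block $j$ does not have parity $\pi'_j$.
\item \emph{Countdown.} For $a\ge2$ it moves from $\st{Down}(a)$ to
$\st{Down}(a-1)$, changing at most one data symbol of the block. In
$\st{Down}(1)$ it stays for ever, with the data unchanged. From $\st{Down}(0)$
it has no move.
\item \emph{Release.} In $\st{Left}$, $\st{Right}$ or $\st{Out}$ it stays for
ever, and the data of the block change arbitrarily.
\end{enumerate}
In addition, no transition may lead to a valuation in which controller $1$ is
in $\st{Right}$, or controller $t$ is in $\st{Left}$, or some controller $j$ is
in $\st{Left}$ while controller $j+1$ is in $\st{Right}$. Consequently the
controllers cannot all be in $\{\st{Left},\st{Right}\}$. However, if controller
$j$ is in some other state, we may put those before it in $\st{Left}$ and those
after it in $\st{Right}$. We call this \emph{releasing the blocks around $j$}.

These conditions amount to $O(t)$ constraints. Each involves
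$O(b\max_j|\Gamma(j)|)$ symbols at the present and next moments. We express
each constraint by one initial or step clause per forbidden assignment.
Finally, for every state $\st{Req}(a,l)$ we add the sometime clause
$C\imp\some l$, where $C$ is the code of that state. Call the resulting set
$S$. Its profile is
$$
\big(n_0+O(t\log(h+2)),\ n_1,\ n_2\big).
$$

\begin{lemma}
The set $S$ is unsatisfiable.
\end{lemma}

\begin{proof}
In a model, the data would be constant up to time $h+1$. By then each block $j$
has requested $e_j$ distinct literals, all of them false. Every block $i$ has
parity $\pi_i$, so after the jump each block $j$ has parity $\pi'_j$, and at
least $f_j$ of its requested literals are still false. No controller can now
enter $\st{Out}$, so some controller $j$ enters $\st{Down}(f_j)$. If $f_j=0$ it
has no move. Otherwise its block undergoes at most $f_j-1$ further changes of a
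single symbol, and some requested literal stays false for ever.
\end{proof}

\subsubsection{Critical Transitions}

A critical triple $(V,V',F)$ determines a \emph{critical transition} $(s,s')$
between valuations of the symbols of $\Aug(S)$.
\begin{itemize}
\item In $s$ the data are $V$, all controllers are in $\st{Wait}(h+1)$, and
$w_l$ is true exactly for $l\in F\cup\Delta$.
\item In $s'$ the data are $V'$, all controllers are in $\st{Land}$, and $w_l$
is true exactly for $l\in F$.
\end{itemize}
This transition falsifies no step clause of $\Aug(S)$. For the rest of the
argument, fix a certified refutation of $\Aug(S)$.

\begin{lemma}
\label{lem.marked}
Every critical transition falsifies a line of the form $A\imp\nxt\false$.
\end{lemma}

\begin{proof}
Call a valuation \emph{marked} if it satisfies $A$ for some line
$A\imp\nxt\false$, ordinary or provisional. A valuation that falsifies the
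right-hand side of a source is marked. For rewriting and loop resolvents this
is immediate, and for hypotheses it holds because each $H_j$ contains the
left-hand side of a conclusion.

Let $u$ satisfy the initial clauses of $\Aug(S)$. Tracing back
$\start\imp\false$ with $u$ leads to a source, so $u$ is marked. Next, let $u$
be marked and let $(u,u')$ falsify no step clause of $\Aug(S)$. This transition
falsifies the line that marks $u$. Tracing that line back leads to a source, so
$u'$ is marked.

The valuation $s$ can be reached by such transitions from such an initial
valuation. We start with data $V$, request the literals of $F\cup\Delta$ in
order within each block, and make $w_l$ true from the moment when $l$ is
requested. Hence $s$ is marked.
\end{proof}

\begin{defn}[Open Symbols]
Let $\gamma$ be a step line and $p$ a data symbol. We say that $p$ is
\emph{open now} in $\gamma$ if it does not occur on the left. It is \emph{open
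next} if it does not occur on the right, and there is no
$l\in L\cap\{p,\neg p\}$ for which $w_l$ occurs positively on both sides. Let
$I(\gamma)$ be the set of blocks containing a symbol that is open now, and
$J(\gamma)$ the set of blocks containing a symbol that is open next.
\end{defn}

\begin{lemma}
\label{lem.wide}
Suppose that the critical transition of $(V,V',F)$ falsifies a line $\gamma$.
Then
\begin{enumerate}
\item $|I(\gamma)|\le\theta$ or $|J(\gamma)|\le\theta$; and
\item $w_l$ occurs in $\gamma$ for all but at most one $l\in F$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case we assume the contrary and change $(s,s')$ into a robust
transition that still falsifies $\gamma$. This contradicts
Lemma~\ref{lem.robust}. The runs that we construct never visit a state
$\st{Req}$, so (A3) holds along them.

(1) By~(\ref{eq.disperse}) there are $i\in I(\gamma)$ and $j\in J(\gamma)$ with
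$i\in\Gamma(j)$. In $s$, flip a symbol of block $i$ that is open now. In $s'$,
flip a symbol of block $j$ that is open next.

The second flip violates (A1) only if it makes some $l\in\Delta$ false. In that
case $w_l$ is true in $s$ and false in $s'$, so it can occur in $\gamma$ only
positively. By the definition of `open next', it is absent from one side of
$\gamma$. Flipping $w_l$ in the valuation for that side restores (A1). The new
transition still falsifies $\gamma$.

Consider the jump condition for a block $j'$. If $i\in\Gamma(j')$, the condition
is now vacuous. Otherwise $j'$ is neither $i$ nor $j$, so the data of block
$j'$ are as before at both moments and the condition still holds.

After the jump, block $j$ does not have parity $\pi'_j$. Move its controller to
$\st{Out}$ and release the blocks around $j$. Make all waiting symbols true from
time $2$ onwards, and from then on flip every data symbol at every step. Each
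literal of $L$ is true infinitely often in this run, so the run is fair and the
transition is robust.

(2) Suppose that $l_1,l_2\in F$ are distinct and that neither of their waiting
symbols occurs in $\gamma$. Make these two symbols false in both $s$ and $s'$.
The new transition falsifies $\gamma$, and it falsifies no step clause of
$\Aug(S)$.

Take any $l^*\in L$, and let $Y=(F\setminus\{l_1,l_2\})\cup\{l^*\}$. There is a
block $j$ with $|Y\cap L_j|\le f_j-1$. Indeed, if $l_1$ and $l_2$ lie in the
same block we take that block, and otherwise we take whichever of their two
blocks does not contain $l^*$.

Move controller $j$ to $\st{Down}(f_j)$ and release the blocks around $j$. Use
the $f_j-1$ steps of the countdown to make true those literals of $Y\cap L_j$
that are false in $V'$. In the released blocks, flip every symbol at every step.
Keep each waiting symbol $w_l$ that is true at time $1$ true until $l$ first
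holds, and false from then on. Keep the other waiting symbols false from time
$1$. Every literal of $Y\cup\Delta$ is true at some time $\ge1$, so this is a
fair run in which $l^*$ is true at some time $\ge1$. As $l^*$ was arbitrary,
the transition is robust.
\end{proof}

\begin{lemma}
\label{lem.bottleneck}
The size of the certified refutation is at least
$$
\frac{N_0}{\big(4(h+1)^2\big)^{t}\;2^{2\theta b+1}\,(k+1)}.
$$
\end{lemma}

\begin{proof}
Call an inner step line \emph{full} if at most $\theta b$ data symbols are open
now in it, and at most $\theta b+1$ are open next. We show that every critical
transition falsifies a full line, and that few can falsify the same one.

Take a critical transition. By Lemma~\ref{lem.marked} it falsifies a line
$\gamma_0$ whose right-hand side is empty. Then $|J(\gamma_0)|=t>\theta$, so
$|I(\gamma_0)|\le\theta$ by Lemma~\ref{lem.wide}. Trace $\gamma_0$ back through
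falsified premises $\gamma_1,\gamma_2,\ldots$. The last of these lines is not
an input clause, so it is a source. A source has no data symbol on its left,
and so all $t$ blocks lie in its set $I$. Hence there is an index $a$ with
$$
|I(\gamma_a)|\le\theta<|I(\gamma_{a+1})|.
$$
By Lemma~\ref{lem.wide}, $|J(\gamma_{a+1})|\le\theta$. So at most $\theta b$
symbols are open next in $\gamma_{a+1}$. The line $\gamma_a$ contains every
literal of $\gamma_{a+1}$, on the same side, apart from the one resolved upon.
The loss of that literal opens at most one more symbol. Thus $\gamma_a$ is
full.

Now fix a full line $\gamma$, and count the critical triples $(V,V',F)$ whose
transitions falsify it. The left-hand side leaves at most $2^{\theta b}$
choices for $V$. A symbol that is not open next has its value in $V'$
determined by $\gamma$. This is clear if the symbol occurs on the right.
Otherwise some $w_l$, for a literal $l$ of that symbol, occurs positively on
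both sides. Then $w_l$ is true in $s$ and false in $s'$, so $l\in\Delta$ and
$l\in V'$. There are therefore at most $2^{\theta b+1}$ choices for $V'$.

Given $V'$, let $F_\gamma$ be the set of $l\in L\setminus V'$ such that $w_l$
occurs positively on the left of $\gamma$ or negatively on its right. Then
$F_\gamma\subseteq F$. For $l\in F$, the symbol $w_l$ is true in both $s$ and
$s'$, so any occurrence of it in $\gamma$ is of one of these two forms. By
Lemma~\ref{lem.wide}, $|F\setminus F_\gamma|\le1$. Since
$|L\setminus V'|\le k$, there are at most $k+1$ choices for $F$.

So at most $2^{2\theta b+1}(k+1)$ critical transitions falsify $\gamma$.
Dividing~(\ref{eq.critical}) by this number gives the result.
\end{proof}

\subsubsection{The Lower Bounds}

\begin{theorem}
\label{thm.size}
Let $n_0,n_1,n_2$ be natural numbers, with $n=n_0+n_1+n_2\ge1$ and
$k=n_1+n_2$.
\begin{enumerate}
\item There is an unsatisfiable set $S$ with profile
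$(n_0+O(\log(k+2)),n_1,n_2)$ such that every certified refutation of $\Aug(S)$
has size at least $N(S)/(k+2)^{O(1)}$. The implied constants are absolute.
\item For every $\varepsilon>0$ there is a constant $\kappa$, depending only on
$\varepsilon$, such that the following holds if $n\ge\kappa$. There is an
unsatisfiable set $S$ of at most $\kappa n$ clauses, each with at most $\kappa$
literals, whose profile is $(n_0',n_1,n_2)$ with
$n_0\le n_0'\le n_0+\varepsilon n$, and such that every certified refutation of
$\Aug(S)$ has size at least $N(S)^{1-\varepsilon}$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), use a single block, with $t=1$, $b=n$, $\Gamma(1)=\{1\}$ and
$\theta=0$. Then $h=k$, and Lemma~\ref{lem.bottleneck} gives size at least
$N_0/(8(k+1)^3)$. The controller uses $O(\log(k+2))$ symbols, so
$N(S)\le N_0(k+2)^{O(1)}$.

For (2), let $b\ge2$ be a constant, let $n\ge b$, and put $t=\lceil n/b\rceil$
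and $q=\lceil t\sqrt{2/b}\,\rceil\le t$. Form each $\Gamma(j)$ from $j$ and $b$
blocks chosen independently and uniformly at random. For fixed sets $I$ and $J$
of $q$ blocks each, the probability that no $\Gamma(j)$ with $j\in J$ meets $I$
is at most
$$
(1-q/t)^{bq}\le e^{-bq^2/t}\le e^{-2t}.
$$
There are at most $4^t<e^{2t}$ choices of $I$ and $J$. So some choice of
$\Gamma$ satisfies~(\ref{eq.disperse}) with $\theta=q-1$, and then
$\theta b=O(n/\sqrt b)$.

The set $S$ has $t\,2^{O(b^2)}$ clauses, each with $O(b^2)$ literals. As
$h\le b$, the controllers use $O(n\log b/b)$ symbols in all. By
Lemma~\ref{lem.bottleneck}, the size is at least
$$
N(S)\,2^{-O(n/\sqrt b)}\big/(n+1),
$$
with an absolute constant in the exponent. Since $N(S)\ge4^n$, it suffices to
choose first $b$ and then $\kappa$ large enough.
\end{proof}

\begin{corollary}
Over all unsatisfiable sets of clauses on $n$ symbols, the largest length of a
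shortest refutation is $\Theta(4^n)$. The largest size of a smallest certified
refutation lies between $6^n/n^{O(1)}$ and $O(6^n)$.
\end{corollary}

\begin{proof}
The upper bounds are in Theorem~\ref{thm.complete}. For length, apply
Theorem~\ref{thm.size}(1) with $k=0$, which adds only a constant number of
symbols. There are then no sometime clauses, so every refutation is certified
and its length equals its size. For size, apply it with $n_1=0$ and
$n_2=n-O(\log n)$, choosing $n_0$ so that $S$ has $n$ symbols in all.
\end{proof}

Likewise, Theorem~\ref{thm.size}(2) with $k=0$ gives sets of $O(n)$ clauses of
bounded width on $n$ symbols whose refutations have length at least
$4^{(1-\varepsilon)n}$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Related Work}
\label{sec.related}

We compare our results first with work on temporal resolution, and then with
the sources of the techniques used.

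\subsection{Resolution Methods for PLTL}

\subsubsection{Fisher, Dixon and Peim}

The calculus, and the idea of matching inferences to deletions from a behaviour
graph, come from~\cite{Fis91,FDP01}. The graph in~\cite{FDP01} is built over
the augmented set of symbols, and the completeness proof removes at least one
node at a time. Our nodes involve only the original symbols, and the waiting
symbols serve to name the second component of a node. The further savings come
from the choice of batches and from sharing the clauses of triples. We state
completeness for $\Aug(S)$, which is the set to which their procedure is
applied.

\subsubsection{Later Calculi and Implementations}

Dixon~\cite{Dix98,Dix00} developed breadth-first loop search and its
implementation by classical resolution. Our certificates are taken from this
method, which is also used in the prover TRP++ of Hustadt and
Konev~\cite{HK03}. Degtyarev, Fisher and Konev~\cite{DFK02} simplified the
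calculus and its treatment of eventualities. Suda and Weidenbach~\cite{SW12}
replaced the temporal rule by a repetition check within labelled superposition.
Ordering restrictions are familiar from this line of work. What
Theorem~\ref{thm.complete} adds on that point is that they are compatible with
the optimal bounds.

The closest earlier upper bounds that we know are the singly exponential ones
of Dixon, Fisher and Konev~\cite{DFK07}, for a calculus with exclusive-or
constraints, and of Schuppan~\cite{Sch16}, for the resolution graphs of TRP++.
These concern search procedures, whereas Theorem~\ref{thm.complete} concerns
the best refutation and Theorem~\ref{thm.time} one way of finding it. Our lower
bounds are stated for the rules of \S\ref{sec.rules}. We have not analysed
calculi with other clause formats.

\subsection{Graph Algorithms and Proof Complexity}

Lemma~\ref{lem.schedule} adapts the repeated decomposition into strongly
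connected components that Emerson and Lei~\cite{EL87} used for strong fairness.
The recurrence on triples handles one coordinate at a time, as in Yates's
algorithm~\cite{Yat37}. The counter in Theorem~\ref{thm.loops} is a succinct
form of the familiar chain of components that slows down fixed-point algorithms
for fair cycles.

Lemma~\ref{lem.bottleneck} is a bottleneck count in the manner of
Haken~\cite{Hak85}. For classical formulae of bounded width on $n$ variables,
lower bounds of the form $2^{(1-\varepsilon)n}$ were proved for tree-like
resolution by Pudl\'ak and Impagliazzo~\cite{PI00} and for regular resolution
by Beck and Impagliazzo~\cite{BI13}. Bonacina and Talebanfard~\cite{BT17} use
blocks of parities for a similar purpose. Our bound imposes no tree-like or
regularity restriction, but it depends on the division between present and next
symbols, and we claim nothing about classical resolution.

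It is also well known that an inductive invariant may need exponentially many
clauses; see, for example,~\cite{LV25}. Counting the clauses of an invariant
cannot give more than the number of states. This is why our argument counts
transitions, together with the eventualities awaited across them.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Summary}
\label{sec.summary}

We have given a quantitative form of the completeness theorem for clausal
temporal resolution, together with matching lower bounds. Up to polynomial
factors, the worst case on $n$ symbols is $2^n$ applications of temporal
resolution, $4^n$ derived clauses, and $6^n$ clauses when loops are certified.
More precisely, each symbol contributes a factor of $4$, $5$ or $6$ to the
certified size, according to whether it occurs as an eventuality in no, one or
two polarities.

\subsection{Future Work}

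Two polynomial gaps remain. The number of temporal resolutions is determined
exactly for $r=1$, but for larger $r$ we do not know whether the factor $r$ is
needed. The certified size is determined up to a constant when $r$ is bounded,
and otherwise only up to a power of $r$.

The algorithm of Theorem~\ref{thm.time} enumerates valuations and is not meant
as a practical prover. It would be useful to know whether a saturation
strategy, working only with the clauses derived so far, can be guaranteed to
stay within the same bound.

\end{document}
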